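# Two scalar functions suffice: prevalent Morse–Smale dynamics and structural stability for cyclic feedback systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Zhou proved that dissipative bidirectional cyclic negative feedback systems are $C^1$-generically Morse–Smale when the whole vector field is perturbed. We show that no coupling needs to be perturbed. Fix any $C^2$ cyclic feedback system, of either sign, and add $g_1(x_1)$ and $g_2(x_2)$ to its first two equations. For a residual and prevalent set of pairs $(g_1,g_2)$, which may be taken entire, the result is Morse–Smale on every compact set. One function suffices for unidirectional systems, but not in general. We deduce that Morse–Smale dynamics and structural stability are $C^r$-open and dense on trapping balls for all $1\le r\le\infty$.

## 1. Introduction

### 1.1. Setting

Fix $n\ge3$, a sign $\Delta=\pm1$ and a nonempty open convex set $\Omega\subset\mathbb R^n$. Extend vectors by $y_{i+n}=\Delta y_i$, and call the indices modulo $n$ *nodes*. Let $\mathcal M$ be the set of matrices of the form
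$$(Ay)_i=c_iy_{i-1}+a_iy_i+b_iy_{i+1},\qquad b_i,c_i\ge0,\qquad \prod_i b_i+\prod_i c_i>0 .$$
For $1\le r\le\infty$, let
$$\mathcal L^r=\{f\in C^r(\Omega,\mathbb R^n): Df(x)\in\mathcal M\text{ for all }x\in\Omega\},$$
with the compact-open $C^r$ topology. These are the bidirectional cyclic feedback systems. The feedback is negative if $\Delta=-1$ and positive if $\Delta=1$.

A node $j$ is a *relay* for $f$ if $b_{j-1}\equiv b_j\equiv0$ or $c_j\equiv c_{j+1}\equiv0$ on $\Omega$. In a unidirectional system (all $b_i\equiv0$), such as the Goodwin oscillator or the repressilator, every node is a relay.

For a closed Euclidean ball $B\subset\Omega$ with centre $x_B$, put
$$\mathcal D^r_B=\{f\in\mathcal L^r:\langle f(x),x-x_B\rangle<0\text{ on }\Omega\setminus\operatorname{int}B\},\qquad \mathcal D^r=\bigcup_B\mathcal D^r_B .$$

A *critical element* is an equilibrium or a periodic orbit. Its *index* is the number of its eigenvalues with positive real part, or of its multipliers outside the unit circle. A *connection* is a noncritical orbit whose $\alpha$- and $\omega$-limit sets are hyperbolic critical elements $\sigma^-$ and $\sigma^+$. It is *transverse* if $W^u(\sigma^-)$ and $W^s(\sigma^+)$ are transverse along it. A *saddle connection* joins two equilibria, possibly equal, of the same index. By a dimension count, it is never transverse.

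A field is *Morse–Smale* if its nonwandering set consists of finitely many hyperbolic critical elements and all connections are transverse. To dispense with dissipativity, we say that $f$ is *Morse–Smale on a compact set* $K\subset\Omega$ if:

- $K$ contains finitely many critical elements, all hyperbolic;
- every other complete orbit in $K$ is a transverse connection;
- these connections form no cycle.

A field that is Morse–Smale on every compact set is in particular Kupka–Smale.

### 1.2. Previous results

Mallet-Paret and Smith [MS] proved the Poincaré–Bendixson theorem for unidirectional systems. For $\Delta=1$, Fusco and Oliva [FO] proved that connections between hyperbolic periodic orbits are transverse. Percie du Sert [P] then proved that dissipative positive feedback systems are generically Morse–Smale.

For $\Delta=-1$, Wang and Zhou [WZ] proved transversality results in the unidirectional case. The best known result is due to Cheng and Zhou [CZ, Theorems 1.2–1.4]: Kupka–Smale fields are residual in $\mathcal L^1$, and the Morse–Smale fields contain a dense $G_\delta$ subset of $\mathcal D^1$. They do not prove openness, and they explicitly do not claim structural stability on $\Omega$. More recently, Cheng, Zhang and Zhou [CZZ] proved zero entropy and planarity of the components of the Birkhoff centre.

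In both [P] and [CZ], genericity refers to the whole nonlinearity, that is, to $n$ functions of three variables. These theorems say nothing about models with prescribed couplings.

### 1.3. New results

For a set $J$ of nodes, let $G=C^2(\mathbb R)^J$, with the compact-open $C^2$ topology. For $g\in G$ put
$$f^g(x)=f(x)+\sum_{j\in J}g_j(x_j)\,\mathbf e_j .$$
This changes no off-diagonal entry of the Jacobian, so it preserves the feedback structure.

Following [HSY], a Borel subset of a Fréchet space is *shy* if some compactly supported probability measure vanishes on all its translates. A set is *prevalent* if its complement lies in a shy set.

**Theorem A.** *Let $f\in\mathcal L^2$, and let $J$ contain two adjacent nodes or one relay. Let $E$ be any Fréchet space continuously and densely included in $G$, for example tuples of $C^r$ functions ($2\le r\le\infty$), Schwartz functions, or real entire functions.*

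1. *The set of $g\in E$ for which $f^g$ is Morse–Smale on every compact set is residual and prevalent.*
2. *For each compact $K\subset\Omega$, the set of $g\in E$ for which $f^g$ is Morse–Smale on $K$ is open and dense.*
3. *Let $\varepsilon>0$ and $g_j(u)=\varepsilon\sum_{k\ge0}\xi_{jk}u^k/k!$, where the $\xi_{jk}$ are independent and uniform on $[-1,1]$. Then almost surely $f^g$ is Morse–Smale on every compact set.*

By part 2, arbitrarily small polynomials $g$ suffice on a given $K$. Thus density also holds among analytic systems and among polynomial systems.

The number of functions is optimal.

**Theorem B.** *Let $\Omega=\mathbb R^n$. Suppose that $J$ contains no two adjacent nodes and $|J|<n/2$. Then there is $f\in\mathcal D^\infty$ such that $f^g$ has a segment of equilibria for every $g$ near $0$ in $G$.*

So one node never suffices for the whole class. For odd $n$, a set $J$ works for all $f$ if and only if it contains two adjacent nodes.

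**Theorem C.** *Let $1\le r\le\infty$.*

1. *For each compact $K\subset\Omega$, the fields that are Morse–Smale on $K$ form an open dense subset of $\mathcal L^r$.*
2. *Let $D\subset\Omega$ be a smoothly embedded closed $n$-ball. Suppose that $f\in\mathcal L^r$ points strictly into $D$ along $\partial D$ and is Morse–Smale on $D$. Then every $C^1$-close vector field, cyclic or not, is topologically equivalent to $f$ on $D$.*
3. *The Morse–Smale fields are open and dense in each $\mathcal D^r_B$, and form a dense $G_\delta$ subset of $\mathcal D^r$. If $\Omega=\mathbb R^n$, each Morse–Smale $f\in\mathcal D^r_B$ is topologically equivalent on all of $\mathbb R^n$ to every nearby field in $\mathcal D^r_B$.*

The $G_\delta$ assertion with $r=1$ and $\Delta=-1$ is the main theorem of [CZ].

### 1.4. Method

The perturbations in [CZ] can be localized in time because the relevant orbits project injectively to a coordinate plane. A function of one variable cannot be localized in this way. A periodic orbit crosses a level $x_j=u$ several times, and the contributions of the crossings to the Melnikov integral may cancel.

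The main new step is Lemma 5. Outside a set of $g$ of infinite codimension, such a cancellation forces an infinite Vandermonde system in the crossing velocities. Since these velocities are generically distinct (Lemma 6), each contribution vanishes separately.

Section 3 contains the dynamical part, for both signs and without dissipativity. Its ideas are largely known. Automatic transversality comes from [FO, P, WZ, CZ], the rank $\rho$ from [CZ], and planar projection from [MS, T].

## 2. Linear facts

Let $\mathcal N=\{y: y_i=0\Rightarrow y_{i-1}y_{i+1}<0\}$, an open dense subset of $\mathbb R^n$. If $y$ has no zero coordinate, put
$$N(y)=\#\{1\le i\le n:y_iy_{i+1}<0\}.$$
This extends to a locally constant function on $\mathcal N$, and $(-1)^N=\Delta$.

Call $m\in\{0,\dots,n\}$ a *cut* if $(-1)^m=-\Delta$ or $m\in\{0,n\}$. Of two consecutive integers in $[0,n]$, at least one is a cut. For a cut $0<m<n$, let $C_m$ (respectively $C^m$) be the set of vectors having a neighbourhood in which $N<m$ (respectively $N>m$) on $\mathcal N$. Put $C_0=C^n=\emptyset$ and $C_n=C^0=\mathbb R^n\setminus\{0\}$. Then $C_m$ and $C^m$ are disjoint open cones.

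Call $y(t)$ *admissible* if it is a nontrivial solution of $\dot y=A(t)y$ for some continuous $\mathcal M$-valued $A$ on an open interval. We use two known theorems. For $\Delta=1$ see [FO, Theorems 1 and 2]. For $\Delta=-1$ see [GZ] and [CZ, Lemma 2.1 and Theorem 3.1].

**(Z)** *If $y$ is admissible, then $y(t)\in\mathcal N$ except at finitely many times, and $N(y(t))$ drops strictly across each exceptional time.*

**(F)** *Let $M$ be the solution operator of such an equation over a positive time, with eigenvalues ordered by $|\mu_1|\ge\dots\ge|\mu_n|$. For each cut $0<m<n$ one has $|\mu_m|>|\mu_{m+1}|$. The real spectral subspaces $V_m$ of the first $m$ eigenvalues and $V^m$ of the others satisfy $V_m\setminus\{0\}\subset C_m$ and $V^m\setminus\{0\}\subset C^m$.*

The inclusions hold trivially for $m=0$ and $m=n$.

For $f\in\mathcal L^1$, the following functions are admissible:

- nontrivial solutions of a variational equation;
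- differences of distinct solutions, since averages of $Df$ over segments lie in $\mathcal M$;
- $\psi(-t)$, for any nontrivial *adjoint solution* $\dot\psi=-Df(x(t))^T\psi$, since $\mathcal M^T=\mathcal M$.

We record four consequences of (Z).

**(Z1)** Two adjacent components of an admissible $y$ vanish simultaneously at only finitely many times. Moreover, if $b_i\equiv0$ or $c_i\equiv0$ on an interval, then $y_i\not\equiv0$ there. Indeed, if $b_i\equiv0$ and $y_i\equiv0$, then $c_i>0$ and $c_iy_{i-1}\equiv0$. The other case is symmetric.

**(Z2)** A periodic admissible function stays in $\mathcal N$, and $N$ is constant along it.

**(Z3)** Let $y$ be admissible and $\nu$ an integer. If every $y(t)$ is a limit of vectors in $\mathcal N$ with $N=\nu$, then $y(t)\in\mathcal N$ for all $t$, because no drop is possible.

**(Z4)** Along admissible functions, $C_m$ is forward invariant and $C^m$ is backward invariant.

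## 3. A criterion for the Morse–Smale property

In this section $f\in\mathcal L^1$. For a hyperbolic critical element $\sigma$ of index $\iota$, put $\epsilon=0$ if it is an equilibrium and $\epsilon=1$ otherwise. Its *rank* is $\rho(\sigma)=2\iota+\epsilon$.

**Lemma 1.** *If a connection from $\sigma^-$ to $\sigma^+$ is not a saddle connection, then it is transverse and $\rho(\sigma^-)>\rho(\sigma^+)$.*

*Proof.* Let $x$ be the connection. By asymptotic phase, there are solutions $p^\pm$ in $\sigma^\pm$ with $x(t)-p^\pm(t)\to0$ as $t\to\pm\infty$. Let $T^\pm>0$ be periods of $p^\pm$, where every positive number counts as a period of an equilibrium. For $\tau>0$, the function $y_\tau(t)=x(t+\tau)-x(t)$ is admissible. Let $m$ be a cut.

(a) *If $m\ge\iota^-$ and $\tau$ is a period of $p^-$, then $y_\tau(0)\in C_m$.*

As $k\to\infty$, the points $x(-kT^-)$ and $x(\tau-kT^-)$ tend to $p^-(0)$ inside its local strong unstable manifold. This is a $C^1$ manifold tangent to a subspace of $V_m$. Hence $y_\tau(-kT^-)\in C_m$ for large $k$, and (Z4) applies.

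(b) *If $m\ge\iota^-+\epsilon^-$, then $y_\tau(0)\in C_m$ for every $\tau>0$.*

By (a), we may assume that $\sigma^-$ is periodic and that $\tau$ is not a period. Then $y_\tau(-kT^-)\to p^-(\tau)-p^-(0)$. By (Z2), the tangent $\dot p^-(0)$ and all nonzero chords $p^-(s)-p^-(0)$ lie in $\mathcal N$. By continuity in $s$, they all have the same value of $N$. Since $\dot p^-(0)\in V_m$, the chords lie in $C_m$. Apply (Z4) again.

Symmetrically, $y_\tau(0)\in C^m$ if $m\le\iota^+$, and also if $m\le\iota^++\epsilon^+$ and $\tau$ is a period of $p^+$.

Taking $\tau=T^-$ shows that no cut satisfies $\iota^-\le m\le\iota^+$. Taking $\tau=T^+$ shows that no cut satisfies $\iota^-+\epsilon^-\le m\le\iota^++\epsilon^+$. Therefore
$$\iota^-\ge\iota^+,\qquad \iota^-+\epsilon^-\ge\iota^++\epsilon^+ .$$
If both are equalities, then neither $\iota^-$ nor $\iota^-+\epsilon^-$ is a cut. This forces $\epsilon^\pm=0$, so $x$ is a saddle connection.

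Otherwise, adding the inequalities gives $\rho(\sigma^-)>\rho(\sigma^+)$. Also $\iota^-+\epsilon^->\iota^+$, so some cut satisfies $\iota^+\le m\le\iota^-+\epsilon^-$. For the spectral subspaces at the respective endpoints,
$$V_m\subset T_{p^-(0)}W^u(\sigma^-),\qquad V^m\subset T_{p^+(0)}W^s(\sigma^+).$$
By continuity of the tangent spaces of the local manifolds and by (Z4), $T_{x(0)}W^u(\sigma^-)$ contains an $m$-dimensional subspace of $C_m\cup\{0\}$. Likewise, $T_{x(0)}W^s(\sigma^+)$ contains an $(n-m)$-dimensional subspace of $C^m\cup\{0\}$. These subspaces meet only at $0$, so they span $\mathbb R^n$. ∎

Below, *chain transitive* means nonempty, compact, invariant and internally chain transitive. We use the following standard facts; see [C, HSZ] for the first two.

- Limit sets of precompact orbits are chain transitive. So is any Hausdorff limit in $K$ of critical elements of fields $f_k\to f$.
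- (Butler–McGehee lemma.) If a chain transitive set $L$ properly contains a hyperbolic critical element $\sigma$, then $L\setminus\sigma$ meets $W^u(\sigma)$.
- A hyperbolic critical element $\sigma$ has arbitrarily small open neighbourhoods $U_\sigma$ such that, for every $C^1$-close field, the maximal invariant set in $\overline{U_\sigma}$ is one hyperbolic critical element of the same rank.

**Proposition 2.** *Let $K\subset\Omega$ be compact. Suppose that all critical elements in $K$ are hyperbolic and that $K$ contains no saddle connection. Then every chain transitive subset of $K$ is a critical element, and $f$ is Morse–Smale on $K$.*

*Proof.* **Step 1.** *If $L\subset K$ is chain transitive and $\omega(y)$ is a critical element for every $y\in L$, then $L$ is a critical element.*

Choose a critical element $\sigma\subset L$ of least rank. If $L\ne\sigma$, there is $y\in(L\setminus\sigma)\cap W^u(\sigma)$. By Lemma 1, $\omega(y)\subset L$ has smaller rank, a contradiction.

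**Step 2.** *If $x$ is a complete solution in $K$ and $z$ is a solution in $\omega(x)$, then $\omega(z)$ is a critical element.*

We may assume that $z$, and hence $x$, is noncritical. For each $\tau>0$, the number $N(x(t+\tau)-x(t))$ is eventually constant. By (Z3), $z(t+\tau)-z(t)\in\mathcal N$ for all $t$ and all $\tau>0$. By connectedness, $N$ takes a single value $\nu$ on all chords of $z$.

Let $\pi y=(y_1,y_2)$. We claim that there is a constant $C$ with
$$|z(s)-z(s')|\le C\,|\pi z(s)-\pi z(s')|\qquad\text{for all }s,s'.$$
Otherwise there are normalized differences
$$y^k(t)=\frac{z(s_k+t)-z(s_k'+t)}{|z(s_k)-z(s_k')|}$$
with $\pi y^k(0)\to0$. Pass to a subsequence along which $z(s_k)$, $z(s_k')$ and $y^k(0)$ converge. The averaged Jacobians in the equations for $y^k$ then converge locally uniformly to an $\mathcal M$-valued function. Thus $y^k$ converges to an admissible $y$ with $\pi y(0)=0$. This contradicts (Z3).

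Hence $\pi$ is bi-Lipschitz on the closure $\Gamma$ of the orbit of $z$. The field $\pi\circ f\circ(\pi|_\Gamma)^{-1}$ is Lipschitz, so it extends to a Lipschitz field on $\mathbb R^2$. By uniqueness of solutions, $\pi$ conjugates the flow on $\Gamma$ to this planar flow on $\pi\Gamma$.

The equilibria in $K$ are isolated, hence finite in number. By the planar Poincaré–Bendixson theorem [H, Chapter VII], either $\omega(z)$ is a periodic orbit or every orbit in it converges to an equilibrium. Step 1 completes Step 2.

**Step 3.** By Steps 1 and 2, $\omega(x)$ is a critical element for every complete solution $x$ in $K$. By Step 1 again, every chain transitive subset of $K$ is a critical element. In particular, $\alpha(x)$ is one. Lemma 1 now gives transversality and excludes cycles.

Finally, an infinite sequence of distinct critical elements in $K$ would have a subsequence converging in the Hausdorff metric. The limit would be chain transitive, hence a hyperbolic critical element. This contradicts its isolation. ∎

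**Proposition 3.** *The fields that are Morse–Smale on $K$ form an open subset of $\mathcal L^1$.*

*Proof.* Let $f$ be such a field, and let $f_k\to f$ in $\mathcal L^1$. Choose the neighbourhoods $U_\sigma$, for the critical elements $\sigma\subset K$ of $f$, with disjoint closures.

Any Hausdorff limit of critical elements of $f_k$ in $K$ is a critical element of $f$, by Proposition 2. So for large $k$, each critical element of $f_k$ in $K$ lies in some $U_\sigma$ and is hyperbolic.

Suppose that infinitely many $f_k$ have a saddle connection $x^k$ in $K$. Along a subsequence, the endpoints converge to equilibria $e^\pm$ of equal rank, and the closures of the orbits converge to a compact $f$-invariant set $L\subset K$. Choose a critical element $\sigma\subset L$ of least rank, taking $\sigma=e^-$ if possible. Then either $\sigma=e^-$ or $\sigma\ne e^+$.

In both cases, $x^k$ comes within distance $o(1)$ of $\sigma$ and later leaves $\overline{U_\sigma}$. In the first case this holds because the whole orbit cannot lie in $\overline{U_\sigma}$. In the second case it holds because the orbit ends near $e^+$.

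The times spent in $U_\sigma$ before the exit tend to infinity. So the exit points accumulate at some $y\in L\cap\partial U_\sigma$ whose backward orbit stays in $\overline{U_\sigma}$. Then $y\in W^u(\sigma)\setminus\sigma$, and $\omega(y)\subset L$ has smaller rank than $\sigma$. This is a contradiction. Proposition 2 therefore applies to $f_k$ for large $k$. ∎

## 4. Negligible sets

Fix a dense linear subspace $P\subset G$. Call a closed set $Z\subset G$ *thin* if there is a nonzero finite-dimensional subspace $Q\subset P$ such that
$$\{h\in Q:g+h\in Z\}\quad\text{is Lebesgue null in }Q\text{ for every }g\in G .$$
By Fubini's theorem, any larger finite-dimensional $Q$ also works. A set is *negligible* if it is covered by countably many thin sets.

We call a map on an open subset of $\mathbb R^d\times G$ *of class $C^1$* if locally it depends only on the restriction of $g$ to a compact interval, and is $C^1$ on the resulting Banach space. For $f\in C^2$, both $(x,g)\mapsto f^g(x)$ and $(x,g)\mapsto Df^g(x)$ are $C^1$. Hence the flow $\varphi^t_g$ of $f^g$ and the adjoint solutions depend in a $C^1$ way on their initial data and on $g$.

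The next lemma is a form of parametric transversality.

**Lemma 4.** *Let $U\subset\mathbb R^d\times G$ be open and let $\Phi:U\to\mathbb R^q$ be $C^1$, with $d\le q$. Let $\Sigma(\Phi)$ be the set of $g$ for which there is a zero $(z,g)$ of $\Phi$ at which $D\Phi$ is onto but $D_z\Phi$ is not. Then $\Sigma(\Phi)$ is negligible.*

When $d<q$, the condition on $D_z\Phi$ is automatic.

*Proof.* Let $(z_0,g_0)$ be such a zero. Since $P$ is dense, there is a nonzero finite-dimensional $Q\subset P$ such that the restriction of $D\Phi$ to $\mathbb R^d\times Q$ is onto at $(z_0,g_0)$. It remains onto on an open neighbourhood $U'$.

Choose a compact neighbourhood $Y$ of $z_0$ and a closed neighbourhood $W$ of $g_0$ with $Y\times W\subset U'$. The set
$$Z=\{g\in W:\ \text{for some }z\in Y,\ \Phi(z,g)=0\text{ and }D_z\Phi(z,g)\text{ is not onto}\}$$
is closed. For each $g\in G$, the set
$$\{(z,h)\in\mathbb R^d\times Q:(z,g+h)\in U',\ \Phi(z,g+h)=0\}$$
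is a $C^1$ manifold of dimension at most $\dim Q$. If $g+h\in Z$, then $h$ is a critical value of the projection of this manifold to $Q$. By Sard's theorem, $Z$ is thin.

Since $\mathbb R^d\times G$ is second countable, countably many of the sets $Y\times W$ cover all the zeros in question. ∎

## 5. Functions of one variable detect adjoint solutions

In Sections 5 and 6, $f$ and $J$ are as in Theorem A. After a cyclic relabelling, $J$ contains a set $J_0$ which is either $\{1,2\}$, or $\{1\}$ with $1$ a relay. We write $F=f^g$.

### 5.1. Cancellation between passes

Fix $j\in J_0$. A *pass over* $I=[\alpha,\beta]$ is a solution arc of $F$ on which $\dot x_j\ne0$ and which $x_j$ maps onto $I$. Use $u=x_j$ as the independent variable. The arc $X(u)$ and an adjoint solution $\Psi(u)$ along it then satisfy
$$X'=\frac{F(X)}{F_j(X)},\qquad \Psi'=-\frac{DF(X)^T\Psi}{F_j(X)},\qquad X_j(u)=u. \tag{1}$$
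Put $v=F_j(X)$ and $w=\Psi_j$. Given $p$ passes over $I$, each with an adjoint solution, define
$$R_m(u)=\sum_{k=1}^p\frac{w_k(u)}{v_k(u)^m},\qquad m\ge1 .$$

**Lemma 5.** *For $g$ outside a negligible set, the following holds for every $I$ and every finite family of passes over $I$ with adjoint solutions. If $R_1\equiv0$ on $I$, then $R_m\equiv0$ on $I$ for all $m\ge1$.*

The proof does not use the cyclic structure.

*Proof.* Suppose that the property fails for $g$. Then for some family and some $m$ we have $R_m\equiv0$ and $R_{m+1}\not\equiv0$. Shrink $I$ so that $\alpha$ and $\beta$ are rational and $R_{m+1}$ has no zero on $I$.

Let $z\in\mathbb R^d$, with $d=p(2n-1)$, collect the free initial data of the $p$ systems (1) at $u=\alpha$. For fixed $u$, the number $R_m(u)$ is a $C^1$ function of $(z,g)$ on the open set where these solutions exist on $I$.

Keep $z$ fixed, and vary $g_j$ in the direction $\eta\in C_c^\infty((\alpha,\beta))$. Denote first variations by $\delta$. The constants in the following estimates are independent of $\eta$ and $u$.

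On each pass, $\delta X(\alpha)=0$ and $\delta X'=O(|\delta X|+|\eta|)$. Gronwall's inequality gives
$$\delta X=O(\|\eta\|_{L^1}),\qquad \delta v=\eta+O(\|\eta\|_{L^1}). \tag{2}$$
The direct variation of $DF$ along the pass is $\eta'(u)\mathbf e_j\mathbf e_j^T$. Since $F$ is $C^2$,
$$\delta\Psi'=-\eta'\,\frac wv\,\mathbf e_j+O(|\delta\Psi|+|\delta X|+|\eta|).$$
The function $w/v$ is $C^1$. So $\Theta=\delta\Psi+\eta\,(w/v)\mathbf e_j$ satisfies $\Theta(\alpha)=0$ and $\Theta'=O(|\Theta|+|\delta X|+|\eta|)$. Hence $\Theta=O(\|\eta\|_{L^1})$, and
$$\delta w=-\eta\,\frac wv+O(\|\eta\|_{L^1}). \tag{3}$$
Combining (2) and (3) and summing over the passes, we obtain
$$\delta R_m(u)=-(m+1)\,R_{m+1}(u)\,\eta(u)+O(\|\eta\|_{L^1}). \tag{4}$$

Choose distinct rationals $u_1,\dots,u_{d+1}\in(\alpha,\beta)$, and put
$$\Phi(z,g)=\bigl(R_m(u_1),\dots,R_m(u_{d+1})\bigr).$$
Our configuration is a zero of $\Phi$. Take bump functions $\eta_1,\dots,\eta_{d+1}$ with small $L^1$ norms, where $\eta_l$ equals $1$ at $u_l$ and $0$ at the other chosen points. By (4), the matrix of the corresponding variations of $\Phi$ is arbitrarily close to a fixed invertible diagonal matrix. So $D\Phi$ is onto at this zero, and $g\in\Sigma(\Phi)$.

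There are countably many choices of $p,m,\alpha,\beta$ and the $u_l$. Lemma 4 finishes the proof. ∎

### 5.2. One coordinate distinguishes solutions

Joly [J] proved generic observability results for networks under general admissible perturbations. We need a version for perturbations in one variable.

**Lemma 6.** *For $g$ outside a negligible set, the following hold for each $i\in J_0$.*

1. *Along a nonconstant solution of $F$, the component $x_i$ is not constant on any interval.*
2. *Two distinct nonconstant solutions of $F$ do not have the same $i$-th component on any interval.*

*Proof.* In the relay case, both statements hold for every $g$, by (Z1) applied to $\dot x$ and to the difference of the solutions. Assume now that $\{i,j\}=\{1,2\}$.

*Claim.* Let $x$ be a solution on $[0,T]$ with $\dot x_j\ne0$, and let $q\ge1$. There are rational times $0<t_1<\dots<t_q<T$ such that variations of $g_j$ supported in $x_j((0,T))$, with $x(0)$ fixed, produce every first variation of $(x_i(t_1),\dots,x_i(t_q))$.

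To prove this, let $A(t)=DF(x(t))$, and let $S(t,s)$ be the solution operator of $\dot y=Ay$. The variation in the direction $\eta$ is
$$\delta x_i(t)=\int_0^tS_{ij}(t,s)\,\eta(x_j(s))\,ds .$$
Every open subinterval contains times $s<t$ with $S_{ij}(t,s)\ne0$. Otherwise, differentiation at $t=s$ gives $A_{ij}\equiv0$ there, that is, $b_i\equiv0$ or $c_i\equiv0$. At the same time, the $i$-th component of the admissible function $S(\cdot,s)\mathbf e_j$ vanishes on an interval. This contradicts (Z1).

So we can choose $0<s_1<t_1<\dots<s_q<t_q<T$, with $t_k$ rational and $S_{ij}(t_k,s_k)\ne0$. Since $x_j$ is injective on $[0,T]$, narrow nonnegative bumps at the points $x_j(s_k)$ give a triangular matrix of variations with nonzero diagonal. This proves the claim.

Suppose that part 1 fails. By (Z1), after shifting time, $x_i$ is constant and $\dot x_j\ne0$ on some $[0,T]$. By the claim, for suitable rational times the map
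$$\Phi(z,g)=\bigl(\varphi_g^{t_k}(z)_i-z_i\bigr)_{k=1}^{n+1}$$
vanishes at $(x(0),g)$ and has surjective derivative there. By Lemma 4, such $g$ form a negligible set.

Suppose next that part 1 holds for both nodes, but distinct nonconstant solutions satisfy $x_i=\tilde x_i$ on an interval. By (Z1) and part 1, at some interior time we have $x_j\ne\tilde x_j$ and $\dot x_j\ne0$. After shifting time, on a short interval $[0,T]$ we have $\dot x_j\ne0$, and the ranges of $x_j$ and $\tilde x_j$ are disjoint.

The variations in the claim therefore do not affect $\tilde x$. So the map
$$\Phi(z,\tilde z,g)=\bigl(\varphi_g^{t_k}(z)_i-\varphi_g^{t_k}(\tilde z)_i\bigr)_{k=1}^{2n+1}$$
vanishes at $(x(0),\tilde x(0),g)$ and has surjective derivative there. Apply Lemma 4 again. ∎

### 5.3. The Melnikov functional

Call $g$ *good* if it satisfies the conclusions of Lemmas 5 and 6 for all nodes of $J_0$. The other $g$ form a negligible set.

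**Proposition 7.** *Let $g$ be good. Let $x$ be either a nonconstant periodic solution of $F$, with time in $\mathbb R/T\mathbb Z$ for its minimal period $T$, or a connection between equilibria, with time in $\mathbb R$. Let $\psi$ be an adjoint solution along $x$ that is $T$-periodic in the first case and integrable in the second. If*
$$\int\psi_j(t)\,\eta(x_j(t))\,dt=0\qquad\text{for all }j\in J_0,\ \eta\in C_c^\infty(\mathbb R), \tag{5}$$
*then $\psi\equiv0$.*

*Proof.* Fix $j\in J_0$. Let $u_0$ be a regular value attained by $x_j$. In the case of a connection, assume also that $u_0\ne x_j(\pm\infty)$.

The preimage of a small compact interval $I$ around $u_0$ consists of finitely many passes $t_1(u),\dots,t_p(u)$. Equip the $k$-th pass with the adjoint solution $(\operatorname{sgn}v_k)\psi$. Changing variables in (5) gives $R_1\equiv0$ on $I$. By Lemma 5,
$$\sum_{k=1}^pw_k(u)\,v_k(u)^{-m}=0\qquad(u\in I,\ m=1,\dots,p). \tag{6}$$

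Suppose that $v_k\equiv v_l$ on a subinterval, with $k\ne l$. Since $t_k'=1/v_k$, the difference $t_l-t_k$ is a constant $\tau$ there, and $\tau$ is nonzero in the time domain. Then $x(\cdot+\tau)$ and $x$ are distinct solutions with the same $j$-th component on an interval. This contradicts Lemma 6(2).

Hence the numbers $v_k(u)$ are pairwise distinct for $u$ in a dense subset of $I$. At these points, (6) is an invertible Vandermonde system. By continuity, all the $w_k$ vanish on $I$. Thus $\psi_j(t)=0$ whenever $x_j(t)=u_0$.

By Lemma 6(1), $x_j$ maps every time interval onto a nondegenerate interval. By Sard's theorem, that interval contains such a value $u_0$. So $\psi_j$ vanishes on a dense set, and hence everywhere.

Suppose that $\psi\not\equiv0$. If $J_0=\{1,2\}$, two adjacent components of the admissible function $\psi(-t)$ vanish identically, contrary to (Z1). If $1$ is a relay, one of the two off-diagonal coefficients in
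$$-\dot\psi_1=b_0\psi_0+a_1\psi_1+c_2\psi_2$$
vanishes identically. Then $\psi_1\equiv0$ again contradicts (Z1). ∎

## 6. Proof of Theorem A

We show that, outside a negligible set of $g$, all critical elements are hyperbolic and there is no saddle connection.

**Zero eigenvalues.** Take $\Phi(x,g)=f^g(x)$. At a zero, a vector $\xi$ orthogonal to the range of $D\Phi$ satisfies $DF(x)^T\xi=0$ and $\xi_j=0$ for $j\in J_0$. It is a constant adjoint solution, so $\xi=0$ by the last paragraph of the preceding proof. By Lemma 4, outside a negligible set, $DF$ is invertible at all equilibria.

**Imaginary eigenvalues.** For $A\in\mathcal M$, let $\hat A$ be obtained by deleting the first row and column. It is tridiagonal with nonnegative off-diagonal entries. It therefore has the same characteristic polynomial as a real symmetric matrix, so its spectrum is real. For $\lambda>0$, the Schur complement
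$$H(\lambda,A)=\frac{\det(\mathrm i\lambda-A)}{\det(\mathrm i\lambda-\hat A)}$$
is analytic and satisfies $\partial H/\partial a_1=-1$. Also $\operatorname{Im}H\sim\lambda$ as $\lambda\to\infty$, so the zeros of $\operatorname{Im}H(\cdot,A)$ have finite order.

Suppose that $DF(e)$ is invertible at an equilibrium $e$ and has an eigenvalue $\mathrm i\lambda_0$ with $\lambda_0>0$. Let $m\ge1$ be the order of the zero of $\operatorname{Im}H$ at $\lambda_0$. The $C^1$ map
$$\Phi(x,\lambda,g)=\Bigl(f^g(x),\ \partial_\lambda^{m-1}\operatorname{Im}H(\lambda,Df^g(x)),\ \operatorname{Re}H(\lambda,Df^g(x))\Bigr)\in\mathbb R^{n+2}$$
vanishes at $(e,\lambda_0,g)$. Its derivative there is onto, for three reasons:

- varying $g_1$ by the affine function of slope $1$ that vanishes at the first coordinate of $e$ gives $(0,0,-1)$;
- varying $\lambda$ gives a vector with zero first component and nonzero second component;
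- varying $x$ gives an arbitrary first component.

Lemma 4, with $d=n+1$ and countably many $m$, shows that outside a negligible set all equilibria are hyperbolic.

**Periodic orbits.** Every periodic orbit crosses transversally some hyperplane $\Pi=\{x_i=s\}$ with $s$ rational. For $T>0$ and $z\in\Pi$, put $\Phi(T,z,g)=\varphi_g^T(z)-z$. Here $d=q=n$.

Consider a zero at which $g$ is good, the crossing is transverse, and $T$ is the minimal period. Let $M$ be the monodromy matrix. Since $MF(z)=F(z)$,
$$\operatorname{Ran}D_{(T,z)}\Phi=\mathbb RF(z)+\operatorname{Ran}(M-\mathrm{Id}). \tag{7}$$
If $\xi$ is orthogonal to the range of $D\Phi$, then $M^T\xi=\xi$. So the adjoint solution with $\psi(T)=\xi$ is $T$-periodic. Variation of constants gives
$$0=\langle\xi,D_g\Phi\,h\rangle=\sum_{j\in J}\int_0^T\psi_j(t)\,h_j(x_j(t))\,dt\qquad(h\in G).$$
By Proposition 7, $\xi=0$. Thus $D\Phi$ is onto.

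By Lemma 4, outside a negligible set, the space (7) equals $\mathbb R^n$ for every periodic orbit. Equivalently, the multiplier $1$ is algebraically simple.

Such an orbit is hyperbolic, as in [CZ, Corollary 3.1]. Indeed, by (F) at most two multipliers have modulus one, so the only other candidate is $-1$. It would give a variational solution $y\ne0$ with $y(t+T)=-y(t)$. All nontrivial combinations of $y$ and $\dot x$ would be periodic, and so would stay in $\mathcal N$ by (Z2). Then $\dot x_1y_2-\dot x_2y_1$ would never vanish. But this function changes sign after time $T$.

**Saddle connections.** Let $e^\pm$ be hyperbolic equilibria of $f^{g_0}$ with the same index $\iota$. Let $e^\pm(g)$ be their continuations for $g$ near $g_0$. The Lyapunov–Perron construction with parameters gives solutions
$$x^-(t;z^-,g)\quad(t\le0),\qquad x^+(t;z^+,g)\quad(t\ge0),$$
where $z^-$ and $z^+$ range over open balls in $\mathbb R^\iota$ and $\mathbb R^{n-\iota}$. They are $C^1$ in $(z^\pm,g)$ for the supremum norm. Their values at $t=0$ parametrize $W^u_{\rm loc}(e^-(g))$ and $W^s_{\rm loc}(e^+(g))$. For $T\in\mathbb N$ put
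$$\Phi(z^-,z^+,g)=\varphi_g^T\bigl(x^-(0;z^-,g)\bigr)-x^+(0;z^+,g).$$
Again $d=q=n$. By second countability, countably many such maps suffice to represent every saddle connection of every $f^g$ as a zero.

Consider such a zero with $g$ good. Parametrize the connection so that $x(0)=x^+(0)$. The range of $D_z\Phi$ is $T_{x(0)}W^u+T_{x(0)}W^s$, which is not $\mathbb R^n$.

Let $\xi$ be orthogonal to the range of $D\Phi$. Since $\xi$ is orthogonal to both tangent spaces, the adjoint solution with $\psi(0)=\xi$ decays exponentially at both ends [Pa]. Varying $g$ in a direction $h$ gives variations $y^-$ and $y^+$ of the two half-orbits. They are bounded on $(-\infty,0]$ and $[0,\infty)$ respectively, and satisfy
$$\frac d{dt}\langle\psi,y^\pm\rangle=\sum_{j\in J}\psi_j\,h_j(x_j).$$
Therefore
$$0=\langle\xi,D_g\Phi\,h\rangle=\langle\xi,y^-(0)-y^+(0)\rangle=\sum_{j\in J}\int_{\mathbb R}\psi_j\,h_j(x_j)\,dt .$$
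By Proposition 7, $\xi=0$. So $g\in\Sigma(\Phi)$. By Lemma 4, the set of $g$ that admit a saddle connection is negligible.

**Conclusion.** By Proposition 2, for every choice of $P$, the field $f^g$ is Morse–Smale on all compact sets for $g$ outside a negligible set.

Take $P=E$. If $Z$ is thin, then $Z\cap E$ is closed in $E$ and has empty interior. It is also shy, as witnessed by normalized Lebesgue measure on a ball of $Q$. Countable unions of shy sets are shy [HSY]. This proves part 1. Part 2 follows from Baire's theorem and Proposition 3.

For part 3, let $P$ be the space of polynomial tuples. For a thin set $Z$, we may take $Q$ to consist of all tuples of degree at most some $k$. Condition on the coefficients of degree greater than $k$. The remaining coefficients have a density on $Q$, so $Z$ has probability zero. ∎

## 7. Proof of Theorem B

Since $|J|<n/2$, some two adjacent nodes $k,k+1$ lie outside $J$. Define $v_{k+1},\dots,v_{k+n}$ successively. Start with $v_{k+1}=1$, put $0$ at the nodes of $J$, and put $\pm1$ at the other nodes, reversing the sign after each node of $J$. Then $v_{j-1}+v_{j+1}=0$ for all $j\in J$.

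Let $A\in\mathcal M$ have all $b_i=c_i=1$. Put $a_i=-(v_{i-1}+v_{i+1})/v_i$ for $i\notin J$, and $a_j=0$ for $j\in J$. Then $A$ is symmetric and $Av=0$.

If some $y\in\ker A$ has $y_j\ne0$ with $j\in J$, replace $A$ by $A'=A+\mathbf e_j\mathbf e_j^T$. From $\langle y,A'z\rangle=y_jz_j$ we get $\ker A'=\{z\in\ker A:z_j=0\}$. After finitely many such steps, every vector of $\ker A$ vanishes on $J$, and still $Av=0$. Then $Y=(\ker A)^\perp$ contains $\mathbf e_j$ for all $j\in J$, and $A$ is invertible on $Y$.

Let $\phi$ be smooth, equal to $0$ on $[-1,1]$ and equal to $u^3$ for large $|u|$. Put $f_i(x)=(Ax)_i-\phi(x_i)$. Then $f\in\mathcal D^\infty$, and near the origin $f^g$ maps $Y$ into $Y$. For small $g$, the implicit function theorem gives a zero $x^*\in Y$ of $f^g$ near $0$. Since $Av=0$ and $v$ vanishes on $J$, the points $x^*+sv$ are equilibria for all small $s$. ∎

## 8. Proof of Theorem C

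**Approximation.** We first show that the fields that are Morse–Smale on all compact sets are dense in $\mathcal L^r$ and in each $\mathcal D^r_B$.

Let $A_0\in\mathcal M$ have $b_i=c_i=1$ and $a_i=-3$, so that $\langle A_0y,y\rangle\le-|y|^2$. Replace $f$ by $f+\mu A_0(x-x_B)$ with $\mu>0$ small. In the case of $\mathcal L^r$, take $x_B=0$. Now $b_i,c_i\ge\mu$ on $\Omega$. In the dissipative case we also have
$$\langle f(x),x-x_B\rangle\le-\mu|x-x_B|^2\qquad\text{on }\Omega\setminus\operatorname{int}B .$$
Hence perturbations that respect the dependence pattern and are uniformly $C^1$-small stay in the class.

If $r=1$, approximate each $f_i$ by a smooth function of the same three variables, uniformly together with its first derivatives. This smoothing step follows [CZ, Lemmas 6.3 and 8.1]. In all cases we may now apply Theorem A with $J=\{1,2\}$ and $E$ the space of pairs of Schwartz functions. This proves density. Together with Proposition 3, it gives part 1.

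**Part 2.** Identify a neighbourhood of $D$ smoothly with a neighbourhood of the closed unit ball in $S^n=\mathbb R^n\cup\{\infty\}$, so that $D$ becomes the unit ball. Let $\chi$ be a smooth cutoff equal to $1$ on $D$ and supported very close to $D$. Put
$$\hat f(x)=\chi(x)f(x)-(1-\chi(x))\,x .$$
This is a $C^1$ field on $S^n$ with a hyperbolic source at $\infty$. Along it, $|x|$ decreases strictly outside $\operatorname{int}D$.

The chain recurrent set of $\hat f$ therefore lies in $D\cup\{\infty\}$, and its components are chain transitive [C]. By Proposition 2, it consists of $\infty$ and the finitely many critical elements in $D$. So does the nonwandering set. Connections from the source are automatically transverse. Hence $\hat f$ is Morse–Smale on $S^n$.

By the structural stability theorem [PS, R], every field $C^1$-close to $\hat f$ is topologically equivalent to it by a homeomorphism $\theta$ close to the identity. Apply this to the analogous extension of a perturbation of $f$. Then $\theta(\infty)=\infty$.

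The perturbed flow identifies $W^u(\infty)\setminus\{\infty\}$ with $\partial D\times\mathbb R$. The compact set $\theta(\partial D)$ meets each orbit in this cylinder exactly once, so it is the graph of a continuous function on $\partial D$. Compose $\theta$ with a compactly supported homeomorphism that slides this graph along orbits to $\partial D\times\{0\}$. The resulting equivalence maps $D$ onto $D$.

**Part 3.** Let $f\in\mathcal D^r_B$. All points outside $\operatorname{int}B$ are wandering, and all compact invariant sets lie in $B$. If $f$ is Morse–Smale on $B$, the proof of part 2 identifies its nonwandering set, so $f$ is Morse–Smale. Conversely, a Morse–Smale field is Morse–Smale on every compact set, by Proposition 2.

Proposition 3 now gives openness in $\mathcal D^r_B$. Applied to a compact exhaustion of $\Omega$, it gives the $G_\delta$ property in $\mathcal D^r$. Density was proved above.

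Finally, let $\Omega=\mathbb R^n$. For any field in $\mathcal D^r_B$, each orbit that meets the complement of $B$ crosses $\partial B$ and every larger concentric sphere exactly once, transversally. Extend the equivalence on $B$ by matching, on corresponding orbits, the points at equal distance from $x_B$. This is a topological equivalence on $\mathbb R^n$. ∎
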